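\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\newcommand{\Tev}{\mathsf{Tev}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\title[Obstructed families of curves]{Obstructed families of curves and a Brill-Noether theorem for threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

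\begin{abstract}
A family of genus $g$ curves on a smooth surface is generically unobstructed once its dimension exceeds $g$. We prove a replacement for this fact in every dimension: an obstructed family is covered by subfamilies which are unobstructed in proper subvarieties $Y$, and which have codimension less than $(g+1)\codim Y$. On a threefold, an obstructed family of dimension at least $2g+2$ therefore lies on ruled surfaces. We deduce sharp Brill-Noether and Gieseker-Petri theorems for arbitrary threefolds in every genus, and a version for special curves with at least $2g-1$ moduli. In particular, the geometric Tevelev degrees of any threefold are defined for four or more points. A weaker statement is proven for fourfolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Deforming curves}

Let $X$ be a smooth, projective variety of dimension $r$, and let $\cM_g(X,\beta)$ be the moduli space of maps $f:C\to X$ in class $\beta\neq0$ from smooth curves of genus $g$. Write $N_f$ for the quotient of $f^*T_X/T_C$ by its torsion. We call $f$ \emph{unobstructed} if $H^1(C,N_f)=0$, and \emph{obstructed} otherwise. At an unobstructed map, $\cM_g(X,\beta)$ is smooth of the expected dimension
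\[
\beta\cdot K_X^\vee+(r-3)(1-g).
\]
To count curves on $X$ without passing to virtual classes, one needs to control the obstructed maps.

\begin{question}\label{q:intro}
Suppose that all of the curves in a large family on $X$ are obstructed. Must there be a geometric reason?
\end{question}

On a surface, the situation does not arise. There, $N_f$ is a line bundle, and a special line bundle has at most $g$ sections, so a family of obstructed birational maps has dimension at most $g$. This is the basis of the work of Arbarello--Cornalba \cite{ac} on plane curves, and it underlies the Brill-Noether theorem for surfaces of Cela--Lian \cite{cl_surface}. The latter is in turn the main input in their proof that complete quasimaps to the blow-up of $\P^2$ at a point give enumerative counts \cite{cl_complete}. They identify the lack of such a theorem in higher dimension as the obstacle to going further.

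On threefolds, large obstructed families do exist. The examples of Mumford \cite{mumford} and Mukai--Nasu \cite{mn} are built by placing the curves on an intermediate surface. Our main result is that every sufficiently large example arises from an intermediate subvariety.

\begin{theorem}\label{thm:main}
Let $g\ge2$, and let $B\subset\cM_g(X,\beta)$ be an irreducible, locally closed substack of obstructed birational maps. Then, a general point of $B$ lies on an irreducible closed substack $B_Y\subset B$ whose curves sweep out a subvariety $Y\subset X$ of codimension $c\ge1$, such that:
\begin{enumerate}
\item[(i)] $\dim B-\dim B_Y<c(g+1)$, and
\item[(ii)] a general member of $B_Y$ lifts to an unobstructed map to any given resolution of $Y$.
\end{enumerate}
\end{theorem}

Nothing is assumed about $X$, about $\beta$, or about the moduli of the curves. The factor $g+1$ cannot be replaced by $g$, see Example \ref{eg:k3}. The subvariety $Y$ can be the curve itself only if $\dim B<(r-1)(g+1)$. In dimension 3, we obtain the following answer to Question \ref{q:intro}.

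\begin{corollary}\label{cor:ruled}
In Theorem \ref{thm:main}, suppose that $X$ is a threefold and $\dim B\ge2g+2$. Then, $Y$ is a birationally ruled surface, and $B_Y$ has codimension at most $g$ in $B$.
\end{corollary}

\subsection{Brill-Noether theorems and Tevelev degrees}

Consider the map
\[
\tau:\cM_{g,n}(X,\beta)\to\cM_{g,n}\times X^n
\]
remembering the pointed curve and the images of the marked points. A \emph{map from a general curve through $n$ general points} is a point of a general fiber of $\tau$. Lian--Pandharipande \cite[Proposition 13]{lp} prove that such a map has $H^1(C,f^*T_X)=0$ when $n\ge g+1$. For $X=\P^r$, the Gieseker-Petri theorem \cite{gieseker} gives the same conclusion when $n\ge r+1$. For threefolds, we determine the optimal bounds that are independent of the genus.

\begin{theorem}\label{thm:BN}
Let $X$ be a smooth, projective threefold, and let $g\ge0$.
\begin{enumerate}
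\item[(i)] Every map from a general curve through $5$ general points has $H^1(C,f^*T_X)=0$.
\item[(ii)] On any irreducible component of $\cM_{g,4}(X,\beta)$ that dominates $\cM_{g,4}\times X^4$, a general map has $H^1(C,f^*T_X)=0$.
\end{enumerate}
\end{theorem}

Neither number can be lowered, see \S\ref{sec:sharp}. A non-degenerate map to $\P^3$ can be moved through five general points by an automorphism, so (i) contains the Gieseker-Petri theorem for maps to $\P^3$. Part (ii) verifies the transversality hypothesis in the definition of geometric Tevelev degrees \cite[Definition 1.2.1]{cl_complete}.

\begin{corollary}
Let $X$ be a smooth, projective threefold, and suppose that $\beta\cdot K_X^\vee=3(n+g-1)$ with $n\ge4$. Then, a general fiber of $\tau$ is finite and reduced, so $\Tev^X_{g,n,\beta}$ is defined.
\end{corollary}

Corollary \ref{cor:ruled} needs only about $2g$ of the $3g-3$ moduli of $C$. It therefore also applies to curves that are far from general.

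\begin{theorem}\label{thm:special}
Let $X$ be a smooth, projective threefold, and let $g\ge2$. Let $W\subset\cM_g$ be an irreducible subvariety of dimension at least $2g-1$, whose general member has gonality $\gamma$, and let $W_n\subset\cM_{g,n}$ be its pre-image. If
\[
n\ge7+\frac{14(g-1)}{\gamma},
\]
then every birational map lying over a general point of $W_n\times X^n$ is unobstructed.
\end{theorem}

The order of growth $g/\gamma$ is optimal, by Example \ref{eg:gonal}. For projective spaces, one expects the Brill-Noether dimension count to remain correct up to codimension about $g$ in $\cM_g$, see \cite[Chapter 1]{hm}. Theorem \ref{thm:special} gives a statement of this kind for all threefolds.

\begin{corollary}\label{cor:loci}
Let $X$ be a smooth, projective threefold, let $g\ge2$ and $n>7$, and let $W\subset\cM_g$ be irreducible. If a general point of $W_n\times X^n$ is the image of a birational map in class $\beta$, then
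\[
\dim W\le\max\left\{\beta\cdot K_X^\vee-3n,\ 2g+\frac{28g}{n-7}\right\}.
\]
\end{corollary}

For general curves, Theorem \ref{thm:main} reaches one dimension further.

\begin{theorem}\label{thm:fourfold}
Let $X$ be a smooth, projective fourfold, and let $g\ge0$. Then, every map from a general curve through $16$ general points has $H^1(C,f^*T_X)=0$.
\end{theorem}

We do not expect 16 to be optimal, and we prove no Brill-Noether theorem in dimension $r\ge5$; see \S\ref{sec:higher}.

\subsection{Method and earlier work}

By Serre duality, an obstructed map has a non-zero homomorphism $N_f\to\omega_C$. In a family over $B$, this gives a 1-form on $B$ with values in the Hodge bundle, whose kernel is a distribution of codimension at most $g$. The failure of this distribution to be integrable is measured by a skew form with values in $H^0(C,\omega_C)$. At a general point of $C$, this form is pulled back from the contact structure on the space of tangent hyperplanes to $X$, so it has small rank. Clifford's theorem then forces it to have a large radical. The radical is integrable. After repeating the construction if necessary, its leaves sweep out the subvarieties $Y$.

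When $Y$ is a surface, the 1-form also defines a linear system on $Y$ whose restriction to $C$ is special. The minimal model program reduces the study of this system to that of pencils on $C$.

Several ingredients are classical. The radical is the Cauchy characteristic system of the distribution \cite[Chapter II]{eds}. The proof that its leaves sweep out algebraic subvarieties follows Hartshorne \cite[\S6]{hartshorne}, see also Bost \cite{bost}. Our use of Clifford's theorem is close in spirit to the proof of normal generation by Green--Lazarsfeld \cite{gl}. The infinitesimal approach to Petri's theorem goes back to \cite{ac}, and was pursued for projective spaces to higher order by Clemens \cite{clemens}.

The result closest to Theorem \ref{thm:main} is due to Lehmann--Riedl--Tanimoto \cite{lrt}. For a fixed curve and a Fano target, they use Grauert--M\"ulich estimates and foliations on the target to trace non-free maps of sufficiently large degree to varieties with large Fujita invariant. The applications above concern maps of small degree, and depend on the precise bound in Theorem \ref{thm:main}(i).

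For particular targets of higher dimension, there is Farkas's dimension theorem \cite{farkas} for blow-ups of $\P^r$ along a linear space, and there are recent existence theorems for these blow-ups \cite{cl_secant} and for quadrics \cite{lian_quadric}. Cela--Lian ask for a Brill-Noether theorem for toric varieties \cite[Question 1.5]{cl_surface}. Theorems \ref{thm:BN} and \ref{thm:fourfold} provide one for all targets of dimensions 3 and 4, with non-degeneracy expressed by point conditions.

Theorem \ref{thm:main} is proven in \S\ref{sec:foliations}. In \S\ref{sec:surfaces}, we study special linear systems on surfaces. Threefolds are treated in \S\ref{sec:dim3}, and fourfolds in \S\ref{sec:dim4}.

\subsection{Conventions}

\begin{itemize}
\item The ground field is $\C$.
\item A map from a curve is \emph{birational} if it is birational onto its image.
\item A \emph{pencil} on $C$ is the line bundle $A=h^*\cO(1)$ of a non-constant map $h:C\to\P^1$.
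\item A general curve satisfies the Gieseker-Petri theorem. By the base-point-free pencil trick, it therefore has the property that
\begin{equation}\label{eq:petri}
H^0(C,\omega_C\otimes A^{-2})=0\quad\text{for every pencil }A.
\end{equation}
\item An \emph{irrational cover} is a curve with a map of degree at least 2 to a curve of positive genus. By Riemann-Hurwitz, the irrational covers of any given degree form a locus of dimension at most $2g-2$ in $\cM_g$.
\end{itemize}

\section{Foliations on families of curves}\label{sec:foliations}

Throughout this section and the next, $g\ge2$.

\subsection{Families}

We will pass to leaves of foliations, so we allow analytic families.

\begin{definition}
A \emph{family of curves} on $X$ consists of a connected complex manifold $B$, a proper holomorphic submersion $\pi:\cC\to B$ whose fibers $C_b$ are curves of genus $g$, and a holomorphic map $F:\cC\to X$, such that, for every $b\in B$:
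\begin{itemize}
\item the map $f_b=F|_{C_b}$ is birational, and
\item the characteristic map $T_bB\to H^0(C_b,N_{f_b})$ is injective.
\end{itemize}
\end{definition}

To \emph{shrink} $B$ is to remove a nowhere dense closed analytic subset and, if local choices are needed, to pass to a neighborhood of one of the remaining points. For algebraic families, all bundles and foliations constructed below are algebraic on a dense Zariski open subset.

\begin{lemma}[cf.\ \cite{ac}]\label{lem:char}
Suppose that every $f_b$ is birational, and that the image $f_b(C_b)$ is not constant along any analytic arc in $B$. Then, after shrinking $B$, the characteristic maps are injective.
\end{lemma}

\begin{proof}
Otherwise, their kernels form a non-zero sub-bundle of $T_B$ on an open set. Over an integral curve $\Delta$ of a local section of this sub-bundle, $F$ has rank 1. Hence, nearby curves $f_b(C_b)$ with $b\in\Delta$ share a germ, and so coincide.
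\end{proof}

Thus, any irreducible, locally closed substack of $\cM_g(X,\beta)$ consisting of birational maps is dominated by an algebraic family of curves of the same dimension.

A \emph{foliation} is an involutive sub-bundle $\cK\subset T_B$, and a \emph{leaf} is a small connected integral manifold $\Lambda$ of dimension $\rk\cK$. The restriction $\cC_\Lambda\to\Lambda$ is again a family of curves. Define
\[
N_{\cK}|_{C_b}=\operatorname{im}(\cK_b\otimes\cO_{C_b}\to N_{f_b}),\qquad m(\cK)=1+\rk N_\cK .
\]
A torsion-free sheaf on $\cC$ is locally free away from codimension 2. After shrinking $B$, we may therefore assume that the $N_{f_b}$ form a vector bundle $N$ on $\cC$, that $N_\cK$ is a locally free quotient of $\pi^*\cK$, and that their cohomology has constant dimension on the fibers. Likewise, we always assume that a given map of bundles on $\cC$ attains its generic rank on a dense open subset of each fiber. Then, $m(\cK)$ is the generic rank of $F$ on $\cC_\Lambda$. When $\cK=T_B$, we write $N_B$ and $m(B)$. Because the characteristic maps are injective,
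\begin{equation}\label{eq:rankone}
m(\cK)=1\quad\text{if and only if}\quad\cK=0.
\end{equation}

\subsection{The foliation attached to an obstruction}

We use Clifford's theorem in higher rank \cite[Theorem 2.1]{bgn}: a semistable bundle $G$ with $0\le\mu(G)\le2g-2$ has $h^0(G)\le\frac12\deg G+\rk G$.

\begin{lemma}\label{lem:clifford}
Let $V$ be a vector space, and let $\Omega:\wedge^2V\to H^0(C,\omega_C)$ be a skew form with zero radical. If the evaluation of $\Omega$ at a general point of $C$ has rank $2\rho$, then $\dim V\le\rho(g+1)$.
\end{lemma}

\begin{proof}
Let $G$ be the image of the induced map $V\otimes\cO_C\to V^\vee\otimes\omega_C$. It has rank $2\rho$, and $V$ injects into $H^0(G)$. Because $G$ is a quotient of $V\otimes\cO_C$ and a subsheaf of $V^\vee\otimes\omega_C$, its Harder-Narasimhan slopes lie in $[0,2g-2]$. The form descends to an injection $G\to G^\vee\otimes\omega_C$, so $\deg G\le\rho(2g-2)$. Applying Clifford's theorem to the Harder-Narasimhan factors gives $h^0(G)\le\rho(g-1)+2\rho$.
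\end{proof}

The following is the key step of the paper.

\begin{proposition}\label{prop:step}
Let $\cK$ be a foliation on $B$, and let $q:N_\cK\to\omega_\pi$ be a homomorphism that is non-zero on every fiber. Let $\theta:\cK\to\pi_*\omega_\pi$ be the induced map, and let $u\le g$ be its generic rank. After shrinking $B$, there exist a foliation $\cK'\subset\ker\theta$ and an integer $\rho\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\rk\cK-\rk\cK'\le u+\rho(g+1)$. In particular, $\cK'=\ker\theta$ if $\rho=0$.
\item[(b)] For each leaf $\Lambda'$ of $\cK'$, there is a holomorphic map $\psi:\cC_{\Lambda'}\to\P^{u-1}$, given on each fiber by a basis of $\theta(\cK_b)\subset H^0(C_b,\omega_{C_b})$, such that
\[
(F,\psi):\cC_{\Lambda'}\to X\times\P^{u-1}
\]
has rank at most $m(\cK)-1-\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $m=m(\cK)$ and $\cS=\ker\theta$. The formula
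\[
\Omega(\xi,\eta)=\theta([\xi,\eta])
\]
defines an $\cO_B$-bilinear skew form on $\cS$ with values in $\pi_*\omega_\pi$. Let $\cK'$ be its radical, and let $2\rho$ be the rank of its evaluation at a general point of $\cC$. We shrink $B$ so that $\cS$ and $\cK'$ are sub-bundles. A local section $\xi$ of $\cS$ lies in $\cK'$ if and only if $[\xi,\cS]\subset\cS$. By the Jacobi identity, $\cK'$ is a foliation. Lemma \ref{lem:clifford}, applied to $\cS_b/\cK'_b$, gives (a).

For (b), we may replace $B$ with a leaf of $\cK$, so that $\cK=T_B$. Choose local coordinates $(s,t)$ on $B$ in which the leaves of $\cK'$ are the level sets of $t=(t_1,t_2,\ldots)$. Let
\[
\sigma_a=\theta(\partial/\partial t_a)\in H^0(\cC,\omega_\pi).
\]
The flows in the $s$-directions preserve $\cS$, so $\cS$ is the pre-image of a distribution on the $t$-space. Therefore, if a constant linear combination of the $\sigma_a$ vanishes on one fiber of $\cC_{\Lambda'}$, then it vanishes on all of them. It follows that the $\sigma_a|_{\cC_{\Lambda'}}$ span a space of dimension $u$, which restricts isomorphically to $\theta(\cK_b)$ for every $b\in\Lambda'$. This space generates the image of $q$, which we may assume to be a line bundle, and so defines the map $\psi$.

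It suffices to bound the rank of $(F,\psi)$ at a general point $z$ of a fiber $C_b$. Near $z$, the map $F$ is a submersion onto an $m$-dimensional complex submanifold $Y^\circ\subset X$, and $N_\cK=F^*T_{Y^\circ}/T_\pi$. Let $x_1,\ldots,x_m$ be coordinates on $Y^\circ$, regarded as functions on $\cC$. After re-ordering them and choosing a suitable local trivialization of $\omega_\pi$, the composition $T_\cC\to N_\cK\to\omega_\pi$ becomes a 1-form
\begin{equation}\label{eq:contact}
\lambda=dx_m-\sum_{i=1}^{m-1}y_i\,dx_i=\sum_a\sigma_a\,dt_a,
\end{equation}
for some holomorphic functions $y_i$ on $\cC$ near $z$.

Let $\widetilde K\subset\widetilde S\subset T_z\cC$ be the pre-images of $\cK'_b\subset\cS_b$. If $\widetilde\xi,\widetilde\eta$ are local lifts to $\cC$ of sections $\xi,\eta$ of $\cS$, then $\lambda(\widetilde\xi)$ and $\lambda(\widetilde\eta)$ vanish identically, and so
\[
d\lambda(\widetilde\xi,\widetilde\eta)=-\lambda([\widetilde\xi,\widetilde\eta])=-\Omega(\xi,\eta).
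\]
Thus, the restriction of $d\lambda$ to $\widetilde S$ has rank $2\rho$, and its radical contains $\widetilde K$. On the other hand, $d\lambda=\sum_{i<m} dx_i\wedge dy_i$ is the pullback of the standard symplectic form under
\[
j=(dx_i,dy_i)_{i<m}:\widetilde S\to\C^{2m-2}.
\]
Hence, $I=j(\widetilde K)$ is isotropic and $j(\widetilde S)\subset I^\perp$. We conclude that $2\rho\le\dim(I^\perp/I)$, that is,
\[
\dim I\le m-1-\rho.
\]

Finally, let $v\in\widetilde K$ satisfy $j(v)=0$. Because $\lambda(v)=0$, we also have $dx_m(v)=0$, so $dF(v)=0$. Because $dt_a(v)=0$ for all $a$, the second expression in \eqref{eq:contact} gives
\[
0=\iota_v\,d\lambda=\sum_av(\sigma_a)\,dt_a.
\]
Thus, $v(\sigma_a)=0$ for all $a$, and $d\psi(v)=0$. The rank of $(F,\psi)$ on $\widetilde K=T_z\cC_{\Lambda'}$ is therefore at most $\dim I$.
\end{proof}

\subsection{Algebraicity}

\begin{lemma}\label{lem:algebraic}
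Let $B$ be a family of curves on $X$ with $H^1(C_b,N_B)=0$ for all $b$. Then, the Zariski closure $Y$ of $F(\cC)$ is irreducible of dimension $m=m(B)$. Given a resolution $\widetilde Y\to Y$, the family lifts, after shrinking $B$, to a family of unobstructed curves on $\widetilde Y$, and
\begin{equation}\label{eq:dimY}
\dim B\le-K_{\widetilde Y}\cdot C_b+(m-3)(1-g).
\end{equation}
\end{lemma}

\begin{proof}
$Y$ is irreducible because $\cC$ is a connected manifold, and clearly $\dim Y\ge m$. By \eqref{eq:rankone}, we may assume that $m\ge2$. Fix a fiber $C=C_b$, and write $N_0=N_B|_C$. This bundle is globally generated, so any quotient bundle of degree at most 0 is trivial. As $H^1(N_0)=0$, there is no non-zero trivial quotient. Therefore, the minimal slope $\mu$ of $N_0$ is positive.

Let $H$ be very ample on $X$, and let $d=H\cdot C$. A non-zero section of $\cO_Y(tH)$ pulls back to a non-zero section on $\cC$, vanishing to some finite order $i$ along $C$. Its leading term is a section of $\Sym^i(T_bB)^\vee\otimes f_b^*\cO(tH)$. Near a general point of $C$, the map $F$ is a submersion onto a manifold in which the curve has conormal bundle $N_0^\vee$. Hence, the leading term lies generically, and so everywhere, in the sub-bundle $\Sym^iN_0^\vee\otimes f_b^*\cO(tH)$. We obtain
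\[
h^0(Y,\cO_Y(tH))\le\sum_{i\ge0}h^0(C,\Sym^iN_0^\vee\otimes f_b^*\cO(tH)).
\]
The $i$-th bundle on the right has maximal slope $td-i\mu$. It has no sections if $i>td/\mu$, and at most $(td+1)\binom{i+m-2}{m-2}$ sections otherwise. The sum is therefore $O(t^m)$, so $\dim Y=m$.

The meromorphic map $\cC\dashrightarrow\widetilde Y$ is holomorphic away from codimension 2. After shrinking $B$, it is holomorphic, and every curve meets the locus where $\widetilde Y\to Y$ is an isomorphism. Then, $N_B|_{C_b}$ is a subsheaf of full rank in the normal bundle of the lifted curve, which is therefore unobstructed. Riemann-Roch gives \eqref{eq:dimY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace $B$ with an algebraic family of curves, and begin with the foliation $\cK=T_B$. Whenever $H^1(C_b,N_\cK)\neq0$, Serre duality and cohomology and base change provide, after shrinking $B$, a homomorphism $q$ as in Proposition \ref{prop:step}. We then replace $\cK$ with $\cK'$. By (b), we have $m(\cK)-m(\cK')\ge\rho+1$, so by (a),
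\[
\rk\cK-\rk\cK'<(m(\cK)-m(\cK'))(g+1).
\]
The process ends at a foliation $\cK$ with $H^1(C_b,N_\cK)=0$. Because $H^1(C_b,N)\neq0$, the subsheaf $N_\cK\subset N$ does not have full rank, so $c=r-m(\cK)$ is positive. Summing the inequalities above gives $\dim B-\rk\cK<c(g+1)$. Take $B_Y$ to be the Zariski closure of a leaf, and apply Lemma \ref{lem:algebraic} to the leaf. Statement (ii) follows because being unobstructed is an open condition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ruled}]
If $c=2$, then $\dim B_Y=0$, so $\dim B\le2g+1$. Hence, $c=1$ and $\dim B_Y\ge\dim B-g\ge g+2$. By \eqref{eq:dimY}, the divisor $K_{\widetilde Y}$ is negative on a covering family of curves. Thus, $\widetilde Y$ has Kodaira dimension $-\infty$.
\end{proof}

\begin{example}\label{eg:k3}
Let $(S,H)$ be a general polarized K3 surface of genus $g$, and let $X$ be the projective completion of the total space of $H^{\oplus(r-2)}$, where $r\ge3$. Smooth curves $C\in|H|$, together with a section of $H^{\oplus(r-2)}|_C$, form a family of dimension $(r-1)g$ on $X$. These sections extend to $S$, so the normal bundle is $\omega_C^{\oplus(r-1)}$. Every non-zero subsheaf of this bundle has non-zero $H^1$. Thus, the subvariety $Y$ of Theorem \ref{thm:main} must be the curve itself, and $\dim B-\dim B_Y=cg$. In particular, Corollary \ref{cor:ruled} fails for families of dimension $2g$.
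\end{example}

\section{Special linear systems on surfaces}\label{sec:surfaces}

\subsection{Surface families}

We isolate the structure produced by Proposition \ref{prop:step} when the leaves sweep out surfaces.

\begin{definition}\label{def:surface}
A \emph{surface family of type $(s,u)$}, where $s>g$ and $u\ge2$, is a family of curves $\Lambda$ of dimension $s$ on a smooth, projective variety $Z$, together with a morphism $Z\to\P^{u-1}$, such that:
\begin{enumerate}
\item $m(\Lambda)=2$,
\item each curve maps non-degenerately to $\P^{u-1}$, and the pullback of $\cO(1)$ to it is special, and
\item the curves vary in moduli, and a very general one is not an irrational cover.
\end{enumerate}
\end{definition}

The line bundle $N_\Lambda|_{C_b}$ has more than $g$ sections, so is non-special. By Lemma \ref{lem:algebraic}, the curves sweep out an algebraic surface in $Z$, and we may assume that they lift to a resolution $T$ of it. Let $M$ be the pullback of $\cO(1)$ to $T$. It is base-point-free, and $h^0(T,M)\ge u$. The class $C$ of the curves is nef, because their union is Zariski dense in $T$. Write
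\[
k=-K_T\cdot C,\qquad\ell=M\cdot C.
\]
By \eqref{eq:dimY} and condition (2), we have
\begin{equation}\label{eq:kl}
k\ge s-g+1>0,\qquad0<\ell\le2g-2.
\end{equation}
In particular, $T$ is birationally ruled. If it were ruled over a curve of positive genus, then the $C_b$ would either be isomorphic to that curve or be irrational covers, contrary to (3). Hence, $T$ is rational.

\subsection{Rulings}

A \emph{ruling} of $T$ is a class $\phi$ of one of the following two kinds:
\begin{enumerate}
\item[(I)] the fiber class of a morphism $T\to\P^1$ with general fiber $\P^1$, or
\item[(II)] the pullback of a line under a birational morphism $T\to\P^2$.
\end{enumerate}
Its \emph{degree} is $e=M\cdot\phi$.

\begin{lemma}\label{lem:mmp}
$T$ has a ruling of kind (I) with $ek\le2\ell$, or a ruling of kind (II) with $ek\le3\ell$.
\end{lemma}

\begin{proof}
Let $0<t<k/\ell$. Then, $K_T+tM$ is negative on the nef class $C$, so is not pseudo-effective. In particular, it is negative on an extremal ray of the cone of curves, which is $K_T$-negative because $M$ is nef. If the ray is spanned by a $(-1)$-curve, then contract it. The push-forward of $M$ is nef. The push-forward of $K_T+tM$ is not pseudo-effective, because $K_T+tM$ exceeds its pullback by an effective divisor.

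Repeating, we reach an extremal contraction which is either a $\P^1$-bundle over $\P^1$ or the map from $\P^2$ to a point. This gives a ruling with $(K_T+tM)\cdot\phi<0$, so that $e<2/t$ or $e<3/t$, respectively. As $e$ is an integer, the claim follows by taking $t$ sufficiently close to $k/\ell$.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $i\ge1$, and suppose that $H^0(C_b,\omega_{C_b}\otimes A^{-i})=0$ for every pencil $A$ on a general curve of the family. Then, for every ruling $\phi$ of degree $e$, we have
\[
H^0(T,M-i\phi)=0\qquad\text{and}\qquad u\le i(e+1).
\]
\end{lemma}

\begin{proof}
The restriction of $\phi$ to a general $C_b$ is a pencil $A$. A non-zero section of $M-i\phi$ would restrict to a non-zero section on a general $C_b$. As $M|_{C_b}$ embeds in $\omega_{C_b}$, this contradicts the hypothesis. For the second claim, a general member of $|\phi|$ is a smooth rational curve, and $\phi^2\ge0$. Thus, each successive subtraction of $\phi$ from $M$ lowers $h^0$ by at most $e+1$.
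\end{proof}

\section{Transversality in dimension 3}\label{sec:dim3}

\subsection{Reductions}\label{sec:reductions}

In the first two lemmas, $X$ has any dimension $r$. We continue to assume that $g\ge2$; when $g\le1$, Theorems \ref{thm:BN} and \ref{thm:fourfold} follow from \cite[Proposition 13]{lp}.

\begin{lemma}\label{lem:covers}
Let $C$ be general, and let $f:C\to X$ be a map in class $\beta$.
\begin{enumerate}
\item We have $H^1(C,f^*T_X)\cong H^1(C,N_f)$.
\item If $f$ passes through $3$ general points and is not birational, then $H^1(C,f^*T_X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By generic smoothness, applied to a finite stratification of $\cM_g(X,\beta)$ by smooth substacks, every first-order deformation of $C$ lifts to one of $f$. Thus, $H^1(T_C)\to H^1(f^*T_X)$ is zero, which gives (1).

In (2), the degree of $f$ onto its image is bounded in terms of $\beta$. As $C$ is general, $f$ factors as $\varphi\circ h$, with $h:C\to\P^1$ and $\varphi:\P^1\to X$. We may assume that $\varphi$ sends $0,1,\infty$ to the three general points. On the locus of maps $\varphi$ for which $\varphi^*T_X$ has a summand of degree at most 1, evaluation at $0,1,\infty$ is nowhere submersive, and hence does not dominate $X^3$. Therefore, every summand of $\varphi^*T_X$ has degree at least 2, and we conclude by \eqref{eq:petri}.
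\end{proof}

It thus remains to study obstructed birational maps. Let $W\subset\cM_g$ be irreducible and let $n\ge1$. We say that an algebraic family $B$ of obstructed curves is \emph{$(W,n)$-dominant} if its curves lie in $W$, and the $n$-fold fiber product of $\cC$ over $B$ dominates $W_n\times X^n$. In this case, $m(B)=r$. After shrinking $B$, choose a homomorphism $N\to\omega_\pi$ that is non-zero on every fiber, and let $q$ be its restriction to $N_B$. We apply Proposition \ref{prop:step} to $\cK=T_B$, and keep the notation $\theta,u,\rho,\cK',\psi$.

\begin{lemma}\label{lem:points}
If $B$ is $(W,n)$-dominant, then $\dim B\ge\dim W+rn$. Moreover, for general $b$, the restriction of $\theta$ to the kernel of the Kodaira-Spencer map $T_bB\to H^1(T_{C_b})$ has rank at least $n$. In particular, $n\le u\le g$.
\end{lemma}

\begin{proof}
The first claim is a dimension count. By generic smoothness, for general $b$ and general $p_1,\ldots,p_n\in C_b$, the kernel of the Kodaira-Spencer map surjects onto $\bigoplus_iN|_{p_i}$. Because $q$ is non-zero at the $p_i$, the image of this kernel under $\theta$ surjects onto $\bigoplus_i\omega_{C_b}|_{p_i}$.
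\end{proof}

\begin{lemma}\label{lem:three}
Suppose that $r=3$, that $\dim W\ge2g-1$, and that $B$ is $(W,n)$-dominant with $n\ge2$. Then, the leaf $\Lambda$ of $\cK'$ through a very general point, mapped to $X\times\P^{u-1}$ by $(F,\psi)$, is a surface family of type $(\dim B-u,u)$. It satisfies
\begin{equation}\label{eq:k}
k\ge\dim W+3n-u-g+1.
\end{equation}
\end{lemma}

\begin{proof}
We have $\dim B\ge2g+2$. By Proposition \ref{prop:step}(b), we have $\rho\le1$. If $\rho=1$, then $\cK'=0$ by \eqref{eq:rankone}, and (a) gives $\dim B\le2g+1$. Hence, $\rho=0$. The leaf has dimension $\dim B-u>g$, and $(F,\psi)$ has rank 2 on it. Its curves have at least $\dim W-u>0$ moduli. A very general one is not an irrational cover, because $\dim W>2g-2$. Finally, \eqref{eq:k} follows from \eqref{eq:kl}.
\end{proof}

\subsection{Special curves}

\begin{proof}[Proof of Theorem \ref{thm:special}]
If the theorem fails, then there is a $(W,n)$-dominant family, all of whose curves may be assumed to have gonality $\gamma$. Consider the surface family of Lemma \ref{lem:three}, and write $y=1+(2g-2)/\gamma$, so that
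\[
7y\le n\le u\le g.
\]
For degree reasons, Lemma \ref{lem:pencil} applies with $i=\lfloor y\rfloor$. For the ruling of Lemma \ref{lem:mmp}, we find that $u-y\le ey$ and $ek\le3\ell<6g$. By \eqref{eq:k}, we have $k\ge g+3n-u$. Therefore,
\[
(u-y)(g+3n-u)<6gy.
\]
The left hand side is a concave function of $u$. At $u=n$, it equals $(n-y)(g+2n)\ge6gy$. At $u=g$, it equals $3n(g-y)\ge18gy$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loci}]
Suppose that $\dim W>2g+28g/(n-7)$. The $\gamma$-gonal locus has dimension at most $2g+2\gamma-5$, so $\gamma>14g/(n-7)$, and Theorem \ref{thm:special} applies. Thus, $W_n\times X^n$ is dominated by unobstructed maps. At such maps, $\cM_{g,n}(X,\beta)$ has dimension $\beta\cdot K_X^\vee+n$, so $\dim W+3n\le\beta\cdot K_X^\vee$.
\end{proof}

\subsection{General curves}

For general curves through four general points, only one kind of surface can carry an obstruction.

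\begin{proposition}\label{prop:quadric}
Suppose that $r=3$ and that $B$ is $(\cM_g,4)$-dominant. Then, $u=4$, and there is a birational morphism $T\to\P^1\times\P^1$ under which $M$ is the pullback of $\cO(1,1)$.
\end{proposition}

\begin{proof}
We may assume that all curves of $B$ satisfy \eqref{eq:petri}. By Lemma \ref{lem:pencil}, every ruling has
\begin{equation}\label{eq:two}
H^0(T,M-2\phi)=0,\qquad u\le2e+2.
\end{equation}
By Lemma \ref{lem:points} and \eqref{eq:k}, we have $4\le u\le g$ and $k\ge2g+10-u$.

Take the ruling of Lemma \ref{lem:mmp}, and recall that $\ell\le2g-2$. First, $k\ge g+10$, so $e\le5$ and $u\le12$. It follows that $k\ge2g-2$, so $e\le3$ and $u\le8$. Hence, $k>\ell$. We conclude that $e\le1$ if the ruling is of kind (I), and that $e\le2$ if it is of kind (II).

In the second case, $|M|$ pushes forward to a system of plane curves of degree $e$ with no fixed component. As $u\ge4$, these are conics. They have a base-point, since otherwise $M=2\phi$, contrary to \eqref{eq:two}. The morphism $T\to\P^2$ factors through the blow-up of this point, and the lines through it give a ruling of kind (I) and degree at most 1.

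In either case, we have a fibration $\nu:T\to\P^1$ whose fiber class $\phi$ has degree at most 1. By \eqref{eq:two}, its degree is exactly 1, and $u=4$. The rank 2 bundle $\nu_*M$ has at least four sections, and no summand of degree greater than 1, so is isomorphic to $\cO(1)^{\oplus2}$. Thus,
\[
H^0(T,M)=H^0(T,\phi)\otimes H^0(T,M-\phi).
\]
As $M$ is base-point-free, so is $M-\phi$. It has two sections and degree 1 on the fibers of $\nu$, and together with $\nu$ it defines the required morphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BN}]
If (i) fails, then Lemma \ref{lem:covers} shows that there is an $(\cM_g,5)$-dominant family. It has $u\ge5$ by Lemma \ref{lem:points}, contradicting Proposition \ref{prop:quadric}.

If (ii) fails, then we obtain in the same way an $(\cM_g,4)$-dominant family $B$ that dominates a component of $\cM_g(X,\beta)$. Let $\Lambda$ be the leaf of Lemma \ref{lem:three}, and let $s=\dim B-4$ be its dimension. Then,
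\begin{equation}\label{eq:s}
s\ge3g+5\qquad\text{and}\qquad s+4\ge\beta\cdot K_X^\vee.
\end{equation}
Let $f:C\to X$ be a general member of $\Lambda$. The kernel of our homomorphism $N_f\to\omega_C$ contains $N_{\cK'}|_C$, a non-special line bundle with at least $s$ sections. Its image contains $M|_C$. Therefore,
\[
(s+g-1)+\ell\le\deg N_f\le\beta\cdot K_X^\vee+2g-2.
\]
Together with \eqref{eq:s}, this gives $\ell\le g+3$.

By Proposition \ref{prop:quadric}, $\Lambda$ is also a family of curves on $\P^1\times\P^1$. Write $M|_C=A_1\otimes A_2$, where the $A_i$ are the two pencils, of degrees $d_1\le d_2$. By \eqref{eq:petri}, the deformation space of the map $C\to\P^1\times\P^1$ is smooth over that of $C$, and has dimension
\[
2\ell+g-1\le3g+5\le s.
\]
The leaf $\Lambda$ immerses into this space. Hence, $\ell=g+3$, and the image of $\Lambda$ is open. Deforming only the second pencil, we see that $A_1\otimes A$ is special for all $A$ in a non-empty analytic open subset of $G^1_{d_2}(C)$.

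Because $2d_2\ge g+3$, the variety $G^1_{d_2}(C)$ has positive expected dimension. It is smooth \cite{gieseker} and connected \cite{fl}, hence irreducible. Thus, $A_1\otimes A$ is special for every $A\in W^1_{d_2}(C)$. Taking $A=A_1(D)$, where $D$ is effective of degree $d_2-d_1$, contradicts \eqref{eq:petri}.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

\begin{example}
Three points do not suffice in Theorem \ref{thm:BN}(ii). Let $X=\P^3$ and $\frac23g+2\le d\le g+1$. The maps of degree $d$ from a general curve that span a plane form a family of dimension $3d-2g+5$, which exceeds the expected dimension $4d-3g+3$. They pass through three general points.
\end{example}

\begin{example}
Four points do not suffice in Theorem \ref{thm:BN}(i). Let $X\subset\P^4$ be a smooth quadric and let $g\ge9$. Four general points of $X$ lie on a smooth hyperplane section $\P^1\times\P^1$. By Brill-Noether existence, there is a line bundle $L$ on $C$ for which both $L$ and $\omega_C\otimes L^{-1}$ have at least three sections. Each gives a non-degenerate map to $\P^2$. Projecting from suitable points, we obtain two maps $C\to\P^1$ with prescribed general values at $p_1,\ldots,p_4$. The resulting map $f:C\to\P^1\times\P^1\subset X$ passes through the four points. The normal bundle of the hyperplane section pulls back to a subsheaf of $\omega_C$, and is a quotient of $f^*T_X$. Hence, $H^1(C,f^*T_X)\neq0$.
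\end{example}

\begin{example}\label{eg:gonal}
Let $X=(\P^1)^3$, let $h:C\to\P^1$ have degree $\gamma$, and let $n=2d+1\ge3$. Birational maps of the form $f=(\varphi_1\circ h,\varphi_2\circ h,f_3)$, where $\deg\varphi_i=d$ and $\deg f_3$ is large, pass through $n$ general points. The normal bundle of $(\varphi_1,\varphi_2)$ pulls back to a quotient $h^*\cO(i)$ of $N_f$, with $0\le i\le2n-4$. By Riemann-Roch, this quotient is special if $(2n-4)(\gamma-1)<g$. Thus, the number of points in Theorem \ref{thm:special} must grow at least linearly in $g/\gamma$.
\end{example}

\section{Higher dimension}\label{sec:dim4}

\subsection{A Pl\"ucker inequality}

On a fourfold, the leaves may sweep out threefolds. The following estimate takes the place of \S\ref{sec:surfaces} in that case.

\begin{lemma}\label{lem:plucker}
Let $16\le u\le g$. Let $\Lambda$ be a family of non-degenerate curves on $\P^{u-1}$ of degree at most $2g-2$, with $m(\Lambda)=3$ and $H^1(C_b,N_\Lambda)=0$. Then, its Kodaira-Spencer map has generic rank less than $3g+13-u$.
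\end{lemma}

\begin{proof}
Suppose not. Let $\psi:\cC\to\P^{u-1}$ be the family, let $\cL=\psi^*\cO(1)$, and let $C$ be a general fiber. Let $P$ be the image of $T_\cC|_C\to\psi^*T_{\P^{u-1}}|_C$, a bundle of rank 3. Because $H^1(C,N_\Lambda)=0$, the map $H^1(T_C)\to H^1(P)$ is surjective. It factors through $H^1(T_\cC|_C)$, so kills the image of the Kodaira-Spencer map. Hence, $h^1(P)\le u-16$. Write
\[
\kappa=g-1,\qquad a=\kappa-(u-16),\qquad\text{so that }15\le a\le\kappa.
\]
Let $\mu=(\mu_1,\mu_2,\mu_3)$ be the Harder-Narasimhan slopes of $P$, with multiplicity. Riemann-Roch, applied to the quotient of $P$ comprising the slopes less than $\kappa$, gives
\[
\sum_i(\kappa-\mu_i)_+\le\kappa-a,
\]
where $x_+=\max(x,0)$. Thus, $\mu$ is bounded below, in each coordinate, by a convex combination of the three permutations of $(a,\kappa,\kappa)$. The function
\[
\Phi(\mu)=\sum_{\alpha\in\mathbb Z_{\ge0}^3}(3\kappa-\alpha\cdot\mu)_+
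\]
is symmetric, convex, and non-increasing on the positive orthant, so $\Phi(\mu)\le\Phi(a,\kappa,\kappa)$. For $x\ge0$, we have $\sum_{i\ge0}(x-ia)_+\le(x+a/2)^2/(2a)$. Applying this with $x=3\kappa,2\kappa,\kappa$, counted $1,2,3$ times respectively, gives
\begin{equation}\label{eq:Phi}
\Phi(\mu)\le\frac{10\kappa^2}{a}+5\kappa+\frac{3a}{4}.
\end{equation}

Now, filter the trivial bundle $H^0(\P^{u-1},\cO(1))\otimes\cO_C$ by the kernels of its maps to the jet bundles of $\cL$ on $\cC$, restricted to $C$. The filtration terminates because the curve is non-degenerate. Its $i$-th graded piece $G_i$ is a subsheaf of $(\Sym^i\Omega_\cC\otimes\cL)|_C$. The sections are pulled back under $\psi$, which has constant rank near a general point of $C$, so $G_i$ lies in the sub-bundle $\Sym^iP^\vee\otimes\cL|_C$.

The Harder-Narasimhan slopes of $\Sym^iP$ are the numbers $\alpha\cdot\mu$ with $|\alpha|=i$. Therefore, for some set $J$ of $u$ distinct multi-indices, we have
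\[
0=\sum_i\deg G_i\le\sum_{\alpha\in J}(2\kappa-\alpha\cdot\mu)\le\Phi(\mu)-u\kappa.
\]
Combining with \eqref{eq:Phi}, we obtain
\[
(\kappa+16-a)\kappa-\frac{10\kappa^2}{a}-5\kappa-\frac{3a}{4}\le0.
\]
The left hand side is concave in $a$. It equals $\kappa/4$ at $a=\kappa$, and $\kappa^2/3-4\kappa-45/4$ at $a=15$. Both values are positive for $\kappa\ge15$, a contradiction.
\end{proof}

\subsection{Fourfolds}

\begin{proof}[Proof of Theorem \ref{thm:fourfold}]
If the theorem fails, then by \S\ref{sec:reductions} there is an $(\cM_g,16)$-dominant family $B$, whose curves satisfy \eqref{eq:petri}, with
\[
\dim B\ge3g+61,\qquad16\le u\le g.
\]
All leaves and submanifolds below are taken through very general points, so that their very general curves are not irrational covers.

We first claim that these curves form no surface family of type $(s,u)$ with
\begin{equation}\label{eq:nosurface}
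s\ge2g+13-u.
\end{equation}
Indeed, such a family has $k\ge g+14-u$, so Lemmas \ref{lem:mmp} and \ref{lem:pencil} give
\[
(u-2)(g+14-u)\le2ek\le12(g-1).
\]
The left hand side is concave in $u$, and equals $14(g-2)>12(g-1)$ at both $u=16$ and $u=g$. This proves the claim.

By Proposition \ref{prop:step}(b), we have $\rho\le2$. We consider each value in turn.

\underline{Case 1:} $\rho=2$. Then, $\cK'=0$ by \eqref{eq:rankone}, so $\dim B\le3g+2$, a contradiction.

\underline{Case 2:} $\rho=1$. A leaf of $\cK'$ has dimension $s\ge2g+60-u$, and $(F,\psi)$ has rank 2 on it. Its codimension in $B$ is at most $2g+1<3g-3$, so its curves vary in moduli. It is thus a surface family satisfying \eqref{eq:nosurface}, a contradiction.

\underline{Case 3:} $\rho=0$. Then, $\cK'=\ker\theta$. By Lemma \ref{lem:points}, the image of $\cK'_b$ under the Kodaira-Spencer map has codimension at most $u-16$. Choose a submanifold $\Lambda$ of a leaf, of dimension $3g+13-u$, on which the Kodaira-Spencer map is injective.

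The map $\psi$ is birational on a general curve of $\Lambda$. Otherwise, on a very general curve it would factor through $\P^1$, and $\psi^*\cO(1)\subset\omega_C$ would be the $i$-th power of a pencil with $i\ge u-1$, contrary to \eqref{eq:petri}. By Lemma \ref{lem:char}, we may therefore regard $\Lambda$, via $\psi$, as a family of curves on $\P^{u-1}$. It has $2\le m(\Lambda)\le3$, and the claim rules out $m(\Lambda)=2$. By Lemma \ref{lem:plucker}, we must have $H^1(C_b,N_\Lambda)\neq0$.

Apply Proposition \ref{prop:step} once more, now to this family on $\P^{u-1}$. Because $\dim\Lambda\ge2g+2$, we see as in Lemma \ref{lem:three} that the new leaves have codimension at most $g$ in $\Lambda$, and that $\psi$ has rank 2 on them. With $Z=\P^{u-1}$, they are surface families of type $(s,u)$ satisfying \eqref{eq:nosurface}. This is again a contradiction.
\end{proof}

\subsection{Remarks toward dimension at least 5}\label{sec:higher}

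The case of projective spaces, the case of surfaces, and Theorem \ref{thm:BN}(ii) suggest the following.

\begin{question}
Let $X$ be a smooth, projective variety of dimension $r$, and let $g$ be arbitrary. Is every component of $\cM_{g,r+1}(X,\beta)$ that dominates $\cM_{g,r+1}\times X^{r+1}$ generically smooth of expected dimension?
\end{question}

We leave this open for $r\ge4$. Theorem \ref{thm:main} is guaranteed to produce subvarieties larger than the curves only when $\dim B\ge(r-1)(g+1)$. A family of general curves through $n$ general points is only known to have dimension at least $3g-3+rn$. For fixed $n$, this suffices in all genera only when $r\le4$. To go further by the same method, one would need to improve Lemma \ref{lem:clifford} using the generality of $C$.

\end{document}
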